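# A Brown–Pearcy theorem for positive operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which positive operators on $L^p(\mu)$, for $1\le p\le\infty$ and $\mu$ separable, are commutators of two positive operators. On $L^p[0,1]$ they are exactly the operators $C\ge0$ for which no sum $C+C^2+\dots+C^n$ dominates a positive multiple of the identity. On $\ell^p$ the same criterion holds up to finitely many coordinates. The factors can be chosen with $\|A\|\|B\|\le672\|C\|$. We also remove the order continuity and AM-compactness hypotheses from the main theorem of Drnovšek and Kandić on lattices with an order Pełczyński decomposition, and we answer their question about weighted shifts.

## 1. Introduction

Banach lattices are real, an operator is *positive* if it preserves the positive cone, and $[A,B]=AB-BA$. The exponent conjugate to $p$ is denoted by $q$.

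### Previous results

Brown and Pearcy [4] proved that the only non-commutators on $\ell^2$ are the operators $\lambda I+K$ with $\lambda\ne0$ and $K$ compact. Analogous classifications hold on $\ell^p$ [2, 5, 6] and, for $p<\infty$, on $L^p[0,1]$ [7]. Recently Liu [11] showed that every compact operator on separable infinite-dimensional complex Hilbert space is a commutator of compact operators. These theorems do not provide positive factors.

The study of positive commutators of positive operators began in [3]. To our knowledge, the strongest general existence theorem is the following one of Drnovšek and Kandić. An *order Pełczyński decomposition* of a Banach lattice $X\neq0$ is a decomposition $X=(\bigoplus_{n\ge1}X_n)_p$ into bands lattice isometric to $X$. We call $Y$ a *positive retract* of $X$ if there are positive operators $J:Y\to X$ and $R:X\to Y$ with $RJ=I$. An operator $C$ on a Banach lattice $Z$ is *semi-compact* if for every $\varepsilon>0$ there is $z\ge0$ with $C(B_Z)\subset[-z,z]+\varepsilon B_Z$.

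**Theorem** ([8, Theorem 5.3]). *Let $X=(\bigoplus X_n)_p$ be an order Pełczyński decomposition and let $Y$ be a positive retract of $X$. A positive operator $C$ on $(Y\oplus X)_p$ is a commutator of positive operators in each of the following cases:*

- *$C$ is semi-compact, and $X$ and $X^*$ have order continuous norms;*
- *$C$ is semi-compact, $C^*$ is AM-compact, and $X$ has order continuous norm;*
- *$C$ is AM-compact, $C^*$ is semi-compact, and $X^*$ has order continuous norm;*
- *$C$ is compact, and $X$ or $X^*$ has order continuous norm.*

On separable infinite-dimensional $L^p(\mu)$, this covers the positive semi-compact operators for $1<p<\infty$ and the positive compact operators for $p=1$.

The same authors later showed that $[A,B]\ge I$ is impossible when $A$ or $B$ is positive [9]. They also represented certain positive central operators on Hilbert lattices as self-commutators of positive operators [9, 10]. We know of no previous characterization in infinite dimensions.

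### New results

Let $(\Omega,\mu)$ be a $\sigma$-finite measure space such that $L^1(\mu)$ is separable and infinite-dimensional. Sets are measurable and are taken modulo null sets. Let $\Omega^{\rm at}$ be the union of the atoms, let $\Omega^{\rm c}$ be its complement, and let $P_F$ denote multiplication by $1_F$.

We say that we are in the *diffuse case* if $p<\infty$ and $\mu(\Omega^{\rm c})>0$. In the diffuse case, a set is *small* if it is contained in $\Omega^{\rm at}$. In all other cases, a set is *small* if it is a finite, possibly empty, union of atoms. A set that is not small is *large*. Thus the small sets are the finite sets for $\ell^p$ and the null sets for $L^p[0,1]$.

**Theorem A.** *Let $1\le p\le\infty$ and let $C$ be a positive operator on $L^p(\mu)$. The following are equivalent.*

1. *$C=[A,B]$ for some positive operators $A,B$.*
2. *$C\le[A,B]$ for some positive operators $A,B$.*
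3. *There are no $n\ge1$, $\varepsilon>0$ and small set $N$ such that*
$$C+C^2+\dots+C^n\ge\varepsilon(I-P_N).$$

*When these conditions hold, the factors in (1) can be chosen with $\|A\|\|B\|\le672\|C\|$.*

For example, the unilateral shift, the bilateral shift and the irrational rotations are commutators of positive operators, while the rational rotations are not. See Section 5.

The next theorem strengthens [8, Theorem 5.3] in its original generality.

**Theorem B.** *Let $X=(\bigoplus X_n)_p$ be an order Pełczyński decomposition, $1\le p\le\infty$, and let $Y$ be a positive retract of $X$. A positive operator $C$ on $Z=(Y\oplus X)_p$ is a commutator of positive operators in each of the following cases:*

- *(a) $p<\infty$ and $C$ is semi-compact;*
- *(b) $p>1$ and $C^*$ is semi-compact;*
- *(c) $C$ is compact;*
- *(d) there are $n_1<n_2<\cdots$ such that $\|\Pi_mC\|\to0$ or $\|C\Pi_m\|\to0$, where $\Pi_m$ is the band projection onto $(\bigoplus_{j\ge m}X_{n_j})_p$.*

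An $\ell^\infty$-sum of infinitely many nonzero lattices does not have order continuous norm. Hence order continuity of $X$ forces $p<\infty$, and order continuity of $X^*$ forces $p>1$. So (a)–(c) contain all four cases of [8, Theorem 5.3].

Finally, [8, Question 4.4] asks whether the backward shift on $\ell^2$ with weights $w_i\downarrow0$, $\sum w_i=\infty$, is a commutator of positive operators one of which is compact. The answer is yes, and both factors can be compact.

**Theorem C.** *Let $C=(c_{ij})_{i,j\ge1}$ be a real strictly upper triangular matrix with $|c_{ij}|\le\eta_i(j-i)^{-6}$ for $i<j$, where $\eta_i\to0$. Then $C=[A,B]$ for nonnegative upper triangular matrices $A,B$ that define compact operators on every $\ell^p$.*

## 2. The obstruction

In Theorem A, (1)⇒(2) is trivial. We prove (2)⇒(3) by a variant of Wielandt's argument [16], which was adapted to ordered algebras in [9].

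**Lemma 2.1.** *Let $A,B,C,K$ be positive operators on a Banach lattice. Suppose that $C\le[A,B]$ and $\varepsilon I\le C+\dots+C^n+K$ for some $\varepsilon>0$. Then $I\le SKT$ for some positive operators $S,T$.*

*Proof.* Put $D=I+A+B$. Then $D\ge I$ and $C\le[D,B]\le D^2$. Hence $C^j\le CD^{2n-2}$ for $1\le j\le n$, and
$$\varepsilon I\le nCD^{2n-2}+K.\tag{2.1}$$
For every $r\ge1$,
$$\sum_{k=0}^{r-1}D^kCD^{r-1-k}\le\sum_{k=0}^{r-1}D^k[D,B]D^{r-1-k}=[D^r,B]\le D^{r+1}.$$
Multiply (2.1) by $D^k$ on the left and by $D^{r-1-k}$ on the right, and sum over $k$. This gives
$$\varepsilon rD^{r-1}\le nD^{2n}D^{r-1}+rD^{r-1}KD^{r-1}.$$
Choose $r$ so large that $E=\frac n{\varepsilon r}D^{2n}$ has norm less than $1$. Then $(I-E)^{-1}\ge0$, so
$$I\le D^{r-1}\le\varepsilon^{-1}(I-E)^{-1}D^{r-1}KD^{r-1}.\qquad\square$$

**Lemma 2.2.** *If $\mu(\Omega^{\rm c})>0$, then no operator on $L^p(\mu)$ of the form $Kf(t)=\int k(t,t')f(t')\,d\mu(t')$, with $k\ge0$, dominates $I$.*

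*Proof.* Fix $H\subset\Omega^{\rm c}$ with $0<\mu(H)<\infty$. For each $r$, partition $H$ into $r$ sets of equal measure, and let $H_r(t)$ be the one containing $t$. If $I\le K$, then for almost every $t\in H$,
$$1\le\int_{H_r(t)}k(t,t')\,d\mu(t')\quad\text{for all }r.$$
But $k(t,\cdot)$ is integrable on $H$ for almost every $t$, so the right side tends to $0$. $\square$

*Proof of (2)⇒(3).* Suppose that (2) holds and (3) fails. Lemma 2.1 gives $I\le SP_NT$ with $S,T\ge0$ and $N$ small.

If $N$ is a finite union of atoms, then $SP_NT$ is compact. The cube of a positive operator dominated by a compact operator is compact [1]. So $I$ is compact, a contradiction.

Otherwise $p<\infty$, $\mu(\Omega^{\rm c})>0$, and $N$ is a countable union of atoms. Expanding $P_N$ over these atoms gives
$$SP_NTf=\sum_jx_j\int f\varphi_j\,d\mu,\qquad 0\le x_j\in L^p,\quad0\le\varphi_j\in L^q.$$
This operator has the kernel $\sum_jx_j(t)\varphi_j(t')$, contradicting Lemma 2.2. $\square$

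## 3. Weighted shifts and the proof of Theorem B

Solving a commutator equation by summing along a shift is a standard device; see [2, 5, 8, 13]. We use it in the following form. Our improvements come from the choice of weights for the shift.

**Lemma 3.1.** *Let $Z=(\bigoplus_{m\ge0}Z_m)_p$ be a sum of Banach lattices, with coordinate projections $Q_m$, and put $Q_{-1}=0$. Let $B,B',C$ be positive operators on $Z$ with $B'B=I$ and $Q_mB=BQ_{m-1}$ for all $m\ge0$. Suppose that all the operators*
$$S_n=\sum_{k=0}^nB^kC(B')^k$$
*have norm at most $\sigma$. Then $C=[A,B]$ for a positive operator $A$ with $\|A\|\le\sigma\|B'\|$.*

*Proof.* Since $Q_mB^k=0$ for $k>m$, we have $Q_mS_n=Q_mS_m$ for $n\ge m$. Define $S$ coordinatewise by $Q_mS=Q_mS_m$. The first $n+1$ coordinates of $Sz$ are those of $S_nz$. Therefore $S$ is a positive operator on $Z$ with $\|S\|\le\sigma$.

For $m\ge1$,
$$Q_mBSB'=BQ_{m-1}S_{m-1}B'=Q_m(S_m-C)=Q_m(S-C).$$
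For $m=0$ the first and last expressions both vanish. Thus $BSB'=S-C$, and $A=SB'$ satisfies $AB-BA=S-BSB'=C$. $\square$

For integers $m,k\ge0$ put
$$\rho_k=(k+1)^2,\qquad\theta_{m,k}=\frac{\rho_{m+k}}{\rho_m\rho_k}\le1.$$
Since $\theta_{m,k}\le\big(\frac1{m+1}+\frac1{k+1}\big)^2$ and $4\pi^2/6<7$, we have
$$\theta_{m,k}\le\frac2{\rho_m}+\frac2{\rho_k},\qquad\sum_{m+k=l}\theta_{m,k}\le7\quad(l\ge0).\tag{3.1}$$

*Proof of Theorem B.* We begin with (d). After passing to a subsequence, either $\|\Pi_mC\|\le2^{-m}$ for all $m\ge1$, or $\|C\Pi_m\|\le2^{-m}$ for all $m\ge1$.

Put $Z_0=(I-\Pi_1)Z$ and $Z_m=X_{n_m}$ for $m\ge1$. Identify each $Z_m$, $m\ge1$, with $X$. The lattice $Z$ is a positive retract of $(X\oplus X)_p\cong X$, and hence so is $Z_0$. Choose positive maps $J:Z_0\to X$ and $R:X\to Z_0$ with $RJ=I$, and define
$$V(z_0,z_1,\dots)=(0,Jz_0,z_1,\dots),\qquad L(z_0,z_1,\dots)=(Rz_1,z_2,\dots).$$
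Then $LV=I$, and there is $\kappa$ with $\|V^k\|,\|L^k\|\le\kappa$ for all $k$. The operator $V^kQ_iCQ_jL^k$ depends only on coordinate $j+k$ and takes its values in coordinate $i+k$. Consequently,
$$\Big\|\sum_{k=0}^nV^kQ_iCQ_jL^k\Big\|\le\kappa^2\|Q_iCQ_j\|.\tag{3.2}$$

Suppose first that $\|\Pi_mC\|\le2^{-m}$. Then $C=\sum_iQ_iC$ in norm, and $\sigma_0=\sum_i\rho_i\|Q_iC\|$ is finite. Let $W_k$ act on $Z_m$ as the scalar $\rho_m/\rho_{m+k}$, and put $B=VW_1$ and $B'=W_1^{-1}L$. Then
$$B'B=I,\qquad B^k=V^kW_k,\qquad (B')^k=W_k^{-1}L^k.$$
We have $W_kQ_i\le\rho_i\rho_k^{-1}Q_i$. By (3.1), we also have $\rho_k^{-1}W_k^{-1}\le2\rho_k^{-1}I+2\sum_j\rho_j^{-1}Q_j$. Hence
$$0\le W_kCW_k^{-1}\le\frac2{\rho_k}\sum_i\rho_iQ_iC+2\sum_{i,j}\frac{\rho_i}{\rho_j}Q_iCQ_j,$$
where both series converge absolutely. Together with (3.2), this gives
$$\|S_n\|\le4\kappa^2\sigma_0\sum_k\rho_k^{-1},$$
so Lemma 3.1 applies.

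If instead $\|C\Pi_m\|\le2^{-m}$, let $W_k$ act on $Z_m$ as $\rho_{m+k}/\rho_m$, and define $B,B'$ by the same formulas. Now $C=\sum_jCQ_j$ in norm, and
$$0\le W_kCW_k^{-1}\le\frac2{\rho_k}\sum_j\rho_jCQ_j+2\sum_{i,j}\frac{\rho_j}{\rho_i}Q_iCQ_j.$$
The same bound follows with $\sigma_0=\sum_j\rho_j\|CQ_j\|$. This proves (d).

For $M\subset\mathbb N$, let $P_M$ be the band projection onto $(\bigoplus_{n\in M}X_n)_p$.

In case (a), for each $\varepsilon>0$ there is $z\ge0$ with $\|P_MC\|\le\|P_Mz\|+\varepsilon$ for all $M$. Since $p<\infty$, condition (d) holds with $n_m=m$.

In case (b), for each $\varepsilon>0$ there is $0\le\psi\in Z^*$ with $\|CP_M\|\le\|P_M^*\psi\|+\varepsilon$ for all $M$. Here $q<\infty$, and $\sum_j\|P_{M_j}^*\psi\|^q\le\|\psi\|^q$ whenever the sets $M_j$ are disjoint. So every infinite set of integers has an infinite subset $M$ with $\|CP_M\|\le2\varepsilon$. Choose infinite sets $M_1\supset M_2\supset\cdots$ with $\|CP_{M_m}\|\to0$, and an increasing sequence $n_m\in M_m$. Then $\Pi_m\le P_{M_m}$, so (d) holds.

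In case (c), both $C$ and $C^*$ are compact and hence semi-compact. So (a) or (b) applies. $\square$

## 4. Sufficiency in Theorem A

Assume (3), and assume that $C\ne0$. We will build a weighted shift adapted to $C$. Its levels $m\ge1$ will lie in sets to which the powers of $C$ return very little mass. Its weights will come from the series $\sum_{j\ge1}C^j$ and its adjoint.

**Lemma 4.1.** *If $F$ is large and $H\subset\Omega$ is arbitrary, there are positive contractions $J:L^p(H)\to L^p(F)$ and $R:L^p(F)\to L^p(H)$ with $RJ=I$.*

*Proof.* It suffices to treat $H=\Omega$. If $\mu$ is purely atomic, both spaces are lattice isometric to $\ell^p$.

In the diffuse case, the isomorphism theorem for separable atomless measure algebras shows that $L^p(F\cap\Omega^{\rm c})$ is lattice isometric to $L^p(\Omega\times[0,1])$. Use $f\mapsto f\otimes1$ and integration in the second variable.

It remains to treat $p=\infty$, where we may assume that $\mu$ is a probability measure. Choose disjoint non-null sets $F_j\subset F$, $j\geq1$. The map $x\mapsto\sum x_j1_{F_j}$ and averaging over the $F_j$ make $\ell^\infty$ a contractive positive retract of $L^\infty(F)$. Next choose increasing finite $\sigma$-algebras $\mathcal F_n$ that generate the measure algebra of $\Omega$. The positive contraction
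$$f\mapsto(\mathbb E(f\mid\mathcal F_n))_n$$
maps $L^\infty(\mu)$ into $(\bigoplus_nL^\infty(\mathcal F_n))_\infty\cong\ell^\infty$. By martingale convergence, the weak* limit along a free ultrafilter is a positive contractive left inverse. $\square$

### Step 1. Normalization

Condition (3) is unchanged when $C$ is multiplied by a positive scalar, so assume that $\|C\|=1/6$. We claim that we may also assume
$$\mu(\Omega)=1,\qquad C1\le\tfrac12\ \text{ if }p>1,\qquad C^*1\le\tfrac12\ \text{ if }p<\infty.\tag{4.1}$$
This is a standard change of density; compare [15]. For $p=1$ or $p=\infty$, any equivalent probability measure will do.

For $1<p<\infty$, take a strictly positive $w_0\in L^1$ and set
$$w_{r+1}=w_0+\big(2C(w_r^{1/p})\big)^p+\big(2C^*(w_r^{1/q})\big)^q.$$
This sequence increases, and $\|w_{r+1}\|_1\le\|w_0\|_1+\frac23\|w_r\|_1$. Its limit $w\in L^1$ satisfies
$$2C(w^{1/p})\le w^{1/p},\qquad 2C^*(w^{1/q})\le w^{1/q}.$$
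Normalize $w$ so that $\int w\,d\mu=1$. Transfer $C$ by the lattice isometry $f\mapsto w^{1/p}f$ from $L^p(w\,d\mu)$ onto $L^p(\mu)$. The new operator is $w^{-1/p}Cw^{1/p}$, and its adjoint is $w^{-1/q}C^*w^{1/q}$. This gives (4.1) and preserves (3).

Define positive operators $T_1,T_2$ on $L^\infty$ by
$$T_1=\begin{cases}C|_{L^\infty}&p>1,\\0&p=1,\end{cases}\qquad T_2=\begin{cases}C^*|_{L^\infty}&p<\infty,\\0&p=\infty.\end{cases}$$
For $s=1,2$ put $G_s=\sum_{j\ge1}T_s^j$, and let $G=G_1+G_2$. Then
$$T_s1\le\tfrac12,\qquad G_s1\le1,\qquad T_s(I+G_s)=G_s.\tag{4.2}$$

### Step 2. Sets with little return

This is the only step that uses (3). The selection in part (c) below is in the spirit of Rosenthal's lemma [12]. It uses only finite additivity, so $C$ need not be order continuous when $p=\infty$.

**Lemma 4.2.** *There are disjoint sets $E_1,E_2,\dots$ with the following properties. Every union of infinitely many $E_i$ is large. Moreover, with $U_j=\bigcup_{i\ge j}E_i$, the function*
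$$g=\sum_{j\ge1}G1_{U_j}$$
*is finite almost everywhere and satisfies $g\le1$ on $U_1$.*

*Proof.* **(a)** We first show that for each $\delta>0$ and each small $N$ there is a non-null $F\subset\Omega\setminus N$ with $G1_F\le4\delta$ on $F$.

Choose $n\geq1$ with $2^{-n}\le\delta$, and put $\Gamma=C+\dots+C^n$. By (3), the operator $\Gamma-\delta(I-P_N)$ is not positive. Nonnegative simple functions are dense in the positive cone, so there is a set $H$ for which
$$H'=\{t\in H\setminus N:\Gamma1_H(t)<\delta\}$$
is non-null. In particular, $\Gamma1_{H'}<\delta$ on $H'$.

If $p=\infty$, let $F=H'$. If $p<\infty$, then
$$\int_{H'}\Gamma^*1_{H'}\,d\mu=\int_{H'}\Gamma1_{H'}\,d\mu<\delta\mu(H'),$$
so $F=\{t\in H':\Gamma^*1_{H'}(t)<\delta\}$ is non-null. In both cases, $\sum_{j=1}^nT_s^j1_F\le\delta$ on $F$ for $s=1,2$. Also $\sum_{j>n}T_s^j1\le\delta$. This proves the assertion. By positivity, the same inequality holds with $F$ replaced by any of its subsets.

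**(b)** Let $\eta>0$. Take $N=\Omega^{\rm at}$ in the diffuse case. Otherwise let $N$ be the union of the finitely many atoms of measure greater than $\eta$. Every non-null subset of $\Omega\setminus N$ has a subset with measure in $(0,\eta]$.

Using (a), we can therefore choose sets $F_n'$ recursively so that
$$G1_{F_n'}\le1/n\ \text{ on }F_n',\qquad0<\mu(F_{n+1}')\le\mu(F_n')/3,$$
and so that $F_n'\subset\Omega^{\rm c}$ in the diffuse case. The sets $F_n=F_n'\setminus\bigcup_{m>n}F_m'$ are disjoint and non-null, and $G1_{F_n}\le1/n$ on $F_n$.

**(c)** For $M\subset\mathbb N=\{1,2,\dots\}$, write $F(M)=\bigcup_{m\in M}F_m$ and define
$$\nu_0(M)=\int_\Omega G1_{F(M)}\,d\mu,\qquad\nu_n(M)=\frac1{\mu(F_n)}\int_{F_n}G1_{F(M)}\,d\mu\quad(n\ge1).$$
These are nonnegative finitely additive measures of mass at most $2$, and $\nu_n(\{n\})\le1/n$ for $n\geq1$. By a diagonal argument, there is an infinite $K_0\subset\mathbb N$ such that
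$$\lambda_m=\lim_{n\to\infty,\ n\in K_0}\nu_n(\{m\})$$
exists for every $m$. Since $\sum_m\lambda_m\le2$, we have $\lambda_m\to0$.

Put $\varepsilon_j=2^{-j-2}$ and $n_0=0$. We choose infinite sets $K_0\supset K_1\supset\cdots$ and increasing integers $n_j\in K_j$, $j\ge1$, such that for all $j\geq1$,
$$\nu_{n_i}(K_j)\le\varepsilon_j\quad(0\le i<j),\qquad\nu_n(\{n_j\})\le\varepsilon_j\quad(n\in\{n_j\}\cup K_{j+1}).\tag{4.3}$$

At stage $j$, split $K_{j-1}$ into finitely many infinite sets, more than $2j/\varepsilon_j$ in number. One of them has mass at most $\varepsilon_j$ for $\sum_{i<j}\nu_{n_i}$. Delete finitely many of its elements so that each remaining $n$ exceeds $n_{j-1}$ and, if $j\ge2$, satisfies $\nu_n(\{n_{j-1}\})\le\varepsilon_{j-1}$. Call the result $K_j$. Then choose $n_j\in K_j$ with $1/n_j\le\varepsilon_j$ and $\lambda_{n_j}<\varepsilon_j$. The last inequality makes the deletion at the next stage possible.

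Let $M_j=\{n_j,n_{j+1},\dots\}\subset K_j$. If $i<j$, then $\nu_{n_i}(M_j)\le\varepsilon_j$. If $i\ge j$, then (4.3) gives
$$\nu_{n_i}(M_j)=\sum_{l=j}^i\nu_{n_i}(\{n_l\})+\nu_{n_i}(M_{i+1})\le\sum_{l=j}^{i+1}\varepsilon_l\le2^{-j-1}.$$
Thus $g_0=\sum_{j\ge1}G1_{F(M_j)}$ has average at most $1/2$ over $\Omega$ and over each $F_{n_i}$, $i\geq1$.

It follows that $g_0$ is finite almost everywhere and that the sets $E_i=F_{n_i}\cap\{g_0\le1\}$ are non-null. They are disjoint, and in the diffuse case they lie in $\Omega^{\rm c}$. So their infinite unions are large. Finally, $g\le g_0$ because $U_j\subset F(M_j)$. $\square$

### Step 3. Levels and weights

Let $h=\sum_{j\ge1}1_{U_j}$, so that $h=j$ on $E_j$. For $k\ge0$ and $s=1,2$, put
$$h_k=\min(h,\rho_k)=\sum_{j=1}^{\rho_k}1_{U_j},\qquad a_k^s=1+G_sh_k.$$
Here and below, the superscript $s$ is an index. By (4.2) and Lemma 4.2,
$$1\le a_k^s\le1+g,\qquad a_0^s\le2,\qquad a_k^s\le2\ \text{ on }U_1.\tag{4.4}$$
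Moreover, $a_k^s$ is nondecreasing in $k$ and $a_k^s/\rho_k$ is nonincreasing in $k$, because $h_k$ has both properties.

For almost every $t$, the two integer sequences $(\lfloor\log_2a_k^s(t)\rfloor)_{k\ge0}$, $s=1,2$, are nondecreasing and bounded. There are only countably many such pairs of sequences. Partition $\Omega$ accordingly into at most countably many non-null sets $D_i$, and put
$$\alpha_{i,k}^s=\operatorname*{ess\,inf}_{D_i}a_k^s,\qquad\Lambda_i=\sup_{s,k}\alpha_{i,k}^s<\infty.$$
Then $\alpha_{i,k}^s$ is nondecreasing in $k$, $\alpha_{i,k}^s/\rho_k$ is nonincreasing in $k$, and
$$1\le\alpha_{i,k}^s\le a_k^s\le2\alpha_{i,k}^s\ \text{ on }D_i,\qquad\alpha_{i,0}^s\le2.\tag{4.5}$$

For each pair $(i,m)$ with $m\ge1$, choose an infinite set of integers $j\ge\Lambda_i\rho_m$, in such a way that these sets are pairwise disjoint. Let $\Omega_{i,m}$ be the union of the corresponding sets $E_j$. Put
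$$\Omega_{i,0}=D_i\setminus\bigcup_{i'}\bigcup_{m\ge1}\Omega_{i',m};$$
this set may be null. The sets $\Omega_{i,m}$, $m\ge0$, partition $\Omega$. For $m\ge1$,
$$\Omega_{i,m}\text{ is large},\qquad\Omega_{i,m}\subset U_1,\qquad h\ge\Lambda_i\rho_m\ \text{ on }\Omega_{i,m}.\tag{4.6}$$

Define functions $u_k^s$ by
$$u_k^s=\frac{\alpha_{i,m+k}^s/\rho_{m+k}}{\alpha_{i,m}^s/\rho_m}\quad\text{on }\Omega_{i,m}.$$
The two monotonicity properties give
$$\frac1{\rho_k}\le\frac{\rho_m}{\rho_{m+k}}\le u_k^s\le1\quad\text{on }\Omega_{i,m}.\tag{4.7}$$

**Lemma 4.3.** *For all $s,i,m,k$, we have $T_su_k^s\le4\theta_{m,k}u_k^s$ on $\Omega_{i,m}$.*

*Proof.* On $\Omega_{i,0}$, (4.5) gives $\rho_ku_k^s=\alpha_{i,k}^s/\alpha_{i,0}^s\le a_k^s$. On $\Omega_{i,m}$ with $m\ge1$, we have both $\rho_ku_k^s\le\rho_k$ and $\rho_ku_k^s\le\Lambda_i\rho_m\le h$, so $\rho_ku_k^s\le h_k$. Therefore, on all of $\Omega$,
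$$\rho_ku_k^s\le1+(I+G_s)h_k.$$
Apply $T_s$ and use (4.2) to obtain
$$\rho_kT_su_k^s\le\tfrac12+G_sh_k\le a_k^s.$$
On $\Omega_{i,0}$, (4.5) now gives
$$T_su_k^s\le2\alpha_{i,k}^s/\rho_k=2\alpha_{i,0}^su_k^s\le4u_k^s,$$
and $\theta_{0,k}=1$. On $\Omega_{i,m}$ with $m\ge1$, (4.4), (4.6) and (4.7) give
$$T_su_k^s\le2/\rho_k\le2\theta_{m,k}u_k^s.\qquad\square$$

### Step 4. The factors

By Lemma 4.1 and (4.6), for all $i$ and all $m\ge0$ there are positive contractions
$$J_{i,m}:L^p(\Omega_{i,m})\to L^p(\Omega_{i,m+1}),\qquad R_{i,m}:L^p(\Omega_{i,m+1})\to L^p(\Omega_{i,m})$$
with $R_{i,m}J_{i,m}=I$. Let $Q_m$ be multiplication by the indicator of $\bigcup_i\Omega_{i,m}$. Let $V$ be the direct sum of the $J_{i,m}$. Let $L$ be the direct sum of the $R_{i,m}$, extended by zero on the range of $Q_0$. Then $V$ and $L$ are positive contractions on $L^p(\mu)$, and
$$LV=I,\qquad Q_0V=0,\qquad Q_{m+1}V=VQ_m,\qquad Q_mL=LQ_{m+1}.$$

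Write $u_k=u_k^1$ and $v_k=u_k^2$, and let $W_k$ be multiplication by $v_k^{1/p}u_k^{-1/q}$. Define
$$B=VW_1,\qquad B'=W_1^{-1}L.$$
Then $B'B=I$. By (4.7), $\|B\|\le4^{1/q}$ and $\|B'\|\le4^{1/p}$.

On $\Omega_{i,m}$, the multiplier $W_k$ has the form $\gamma_{i,m+k}/\gamma_{i,m}$ for positive constants $\gamma_{i,m}$. The products therefore telescope, giving $B^k=V^kW_k$ and $(B')^k=W_k^{-1}L^k$. The sums in Lemma 3.1 are thus
$$S_n=\sum_{k=0}^nV^kC_kL^k,\qquad C_k=W_kCW_k^{-1}.$$
We claim that $\|S_n\|\le28$. By positivity, it suffices to test on nonnegative functions.

**The case $p=1$.** For $f\ge0$, Lemma 4.3 gives
$$\|C_kf\|_1=\int f\,\frac{T_2v_k}{v_k}\,d\mu\le4\sum_m\theta_{m,k}\|Q_mf\|_1.$$
Hence, by (3.1),
$$\|S_nf\|_1\le4\sum_{k,m}\theta_{m,k}\|Q_{m+k}f\|_1\le28\|f\|_1.$$

**The case $p=\infty$.** Here $C_k1=T_1u_k/u_k$, so $\|Q_mC_k\|\le4\theta_{m,k}$. For each $l$,
$$\|Q_lS_n\|\le\sum_{k=0}^l\|Q_{l-k}C_k\|\le28.$$

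**The case $1<p<\infty$.** We use a Schur test. For bounded $x,y\ge0$,
$$C(x^{1/p}y^{1/q})\le(Cx)^{1/p}(Cy)^{1/q}.$$
Indeed, apply $C$ to Young's inequality $x^{1/p}y^{1/q}\le\tau^px/p+\tau^{-q}y/q$, and take the infimum over rational $\tau>0$.

Let $f,\varphi\ge0$ be bounded, and take $x=f^p/v_k$ and $y=u_k$. By Hölder's inequality and Lemma 4.3,
$$\begin{aligned}
\int\varphi\,C_kf\,d\mu
&\le\int\big(v_kC(f^p/v_k)\big)^{1/p}\,\varphi\,\Big(\frac{Cu_k}{u_k}\Big)^{1/q}d\mu\\
&\le\Big(\int f^p\,\frac{T_2v_k}{v_k}\,d\mu\Big)^{1/p}\Big(\int\varphi^q\,\frac{T_1u_k}{u_k}\,d\mu\Big)^{1/q}\\
&\le4\Big(\sum_m\theta_{m,k}\|Q_mf\|_p^p\Big)^{1/p}\Big(\sum_m\theta_{m,k}\|Q_m\varphi\|_q^q\Big)^{1/q}.
\end{aligned}$$
By density, the resulting estimate holds for all $0\le f\in L^p$ and $0\le\varphi\in L^q$. Apply it to $L^kf$ and $(V^*)^k\varphi$, noting that
$$\|Q_mL^kf\|_p\le\|Q_{m+k}f\|_p,\qquad\|Q_m(V^*)^k\varphi\|_q\le\|Q_{m+k}\varphi\|_q.$$
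Summing over $k$, and using Hölder's inequality and (3.1), we get
$$\int\varphi\,S_nf\,d\mu\le4\Big(\sum_{k,m}\theta_{m,k}\|Q_{m+k}f\|_p^p\Big)^{1/p}\Big(\sum_{k,m}\theta_{m,k}\|Q_{m+k}\varphi\|_q^q\Big)^{1/q}\le28\|f\|_p\|\varphi\|_q.$$

This proves the claim in all cases. Lemma 3.1 gives a positive $A$ with $C=[A,B]$ and
$$\|A\|\|B\|\le28\|B'\|\|B\|\le112=672\|C\|.$$
The proof of Theorem A is complete. $\square$

## 5. Consequences

**Corollary 5.1.** *A positive operator $C$ on $\ell^p$, $1\le p\le\infty$, is a commutator of positive operators if and only if there are indices $i_1<i_2<\cdots$ such that*
$$\lim_{k\to\infty}(C^n)_{i_ki_k}=0\quad\text{for every }n\ge1.$$

*Proof.* A positive operator $T$ satisfies $(Tx)_i\ge T_{ii}x_i$ for $x\ge0$. Thus $T\ge\varepsilon(I-P_N)$ if and only if $T_{ii}\ge\varepsilon$ for all $i\notin N$. Condition (3) therefore says that $\liminf_i\sum_{j=1}^n(C^j)_{ii}=0$ for every $n$. If this holds, choose $i_k>i_{k-1}$ with $\sum_{j=1}^k(C^j)_{i_ki_k}<1/k$. The converse is immediate. $\square$

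In particular, the unilateral and bilateral shifts are commutators of positive operators. On the other hand, consider the permutation of the basis of $\ell^2$ that exchanges $e_{2j-1}$ and $e_{2j}$ for each $j$. It has zero diagonal, and it is a commutator by [4]. It is not a commutator of positive operators, since its square is $I$. So the higher powers in (3) cannot be omitted.

**Corollary 5.2.** *Let $1\le p\le\infty$.*

- *(a) Every positive quasinilpotent operator on $L^p(\mu)$ is a commutator of positive operators.*
- *(b) So is every bounded integral operator with nonnegative kernel on $L^p[0,1]$.*
- *(c) Let $\tau$ be a measure-preserving map of $[0,1]$. The operator $Cf=f\circ\tau$ on $L^p[0,1]$ is a commutator of positive operators if and only if no iterate $\tau^n$, $n\ge1$, equals the identity almost everywhere.*

*Proof.* Write $\Gamma=C+\dots+C^n$.

(a) If $\Gamma\ge\varepsilon(I-P_N)$ with $N$ small, then $\|\Gamma^k\|\ge\varepsilon^k$ for all $k$. This is impossible because $\Gamma$ is quasinilpotent.

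(b) By Tonelli's theorem, $\Gamma$ has a nonnegative kernel. Apply Lemma 2.2.

(c) If $\tau^n$ is the identity almost everywhere, then $C^n=I$ and (3) fails. Conversely, suppose that $\Gamma\ge\varepsilon I$, and test this on indicators of dyadic intervals. For almost every $t$, each dyadic interval containing $t$ contains one of $\tau(t),\dots,\tau^n(t)$. Hence one of these points equals $t$, and $\tau^{n!}(t)=t$. $\square$

## 6. Compact factors: proof of Theorem C

We solve the commutator equation one superdiagonal at a time. This leads to a small divisor recursion of the kind found in Siegel's linearization theorem [14]. A 2-adic choice of diagonal allows an explicit majorant.

**The majorant.** For $m\ge1$, let $e(m)$ be the exponent of $2$ in $m$, and let $s(m)$ be the sum of the binary digits of $m$. Put
$$f(m)=2s(m)+e(m),\qquad\beta_m=3^{-f(m)}m^{-2}.$$
Let $0<k<m$. Legendre's formula $e(m!)=m-s(m)$ gives
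$$e\Big(\binom mk\Big)=s(k)+s(m-k)-s(m).$$
Both $k\binom mk$ and $(m-k)\binom mk$ are divisible by $m$. Therefore
$$f(k)+f(m-k)-f(m)=2e\Big(\binom mk\Big)+e(k)+e(m-k)-e(m)\ge e(m).$$
Also,
$$\sum_{k=1}^{m-1}\frac{m^2}{k^2(m-k)^2}=\sum_{k=1}^{m-1}\Big(\frac1k+\frac1{m-k}\Big)^2\le7.$$
Finally, $s(m)+e(m)\le1+\log_2m$, so $3^{f(m)+e(m)}\le9m^4$. Together these estimates give
$$3^{e(m)}\sum_{k=1}^{m-1}\beta_k\beta_{m-k}\le7\beta_m,\qquad3^{e(m)}m^{-6}\le9\beta_m.\tag{6.1}$$

**The diagonal.** Write $i=\sum_{l\ge0}b_l(i)2^l$ in binary, and set
$$x_i=\sum_{l\ge0}2b_l(i)3^{-l-1}\in[0,1].$$
For $i<j$, the binary digits of $i$ and $j$ first differ at position $e(j-i)$. Hence $|x_i-x_j|\ge3^{-e(j-i)-1}$.

Choose a nonincreasing sequence $t_i\to0$ of integer powers of $4$ with $t_i^2\ge2268\,\eta_i$. Put $d_i=t_i(1+x_i)$. Then
$$|d_i-d_j|\ge t_i\,3^{-e(j-i)-1}\qquad(i<j).\tag{6.2}$$
This is immediate if $t_j=t_i$. Otherwise $t_j\le t_i/4$, and $d_i-d_j\ge t_i/2$.

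**The recursion.** For a real number $r$, let $r^+$ and $r^-$ be its positive and negative parts. Define $r_{ij}$ for $i<j$, by induction on $j-i$, through
$$(d_i-d_j)r_{ij}=c_{ij}-\sum_{i<k<j}\big(r_{ik}^-r_{kj}^+-r_{ik}^+r_{kj}^-\big).\tag{6.3}$$
We claim that $|r_{ij}|\le t_i\beta_{j-i}/42$. Put $m=j-i$, and assume the claim for smaller differences. Each summand in (6.3) has modulus at most $|r_{ik}||r_{kj}|$, and $t_k\le t_i$. By (6.1) and (6.2),
$$|r_{ij}|\le\frac3{t_i}\Big(9\eta_i+\frac{7t_i^2}{42^2}\Big)\beta_m\le\Big(\frac1{84}+\frac1{84}\Big)t_i\beta_m.$$
This proves the claim, including the case $m=1$, where the sum is empty.

Let $D=\operatorname{diag}(d_i)$, and let $R^\pm$ be the strictly upper triangular matrices with entries $r_{ij}^\pm$. The $m$-th superdiagonal of $R^\pm$ has entries tending to $0$. It therefore defines a compact operator on $\ell^p$, of norm at most $t_1m^{-2}$. Summing over $m$ shows that $R^\pm$ are compact. The operator $D$ is compact because $d_i\to0$.

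Thus $A=D+R^-$ and $B=D+R^+$ are positive, compact and upper triangular. By (6.3),
$$[A,B]=[D,R^+-R^-]+[R^-,R^+]=C.\qquad\square$$

Taking $c_{i,i+1}=\eta_i=w_i$, with all other entries zero, answers [8, Question 4.4].
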